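\documentclass[a4paper,10pt]{article}

\usepackage{amsmath, amsthm, amssymb, enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Direct Count of Equal Entries in Totally Positive Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Farber, Faulk, Johnson and Marzion proved that the largest number of times one value can occur in an $n$-by-$n$ totally positive matrix is $\Theta(n^{4/3})$. We give a short, self-contained proof. The upper bound is a count based on the rank of each entry within its column, and the lower bound comes from an explicit rescaled Cauchy matrix. No incidence theorem, crossing lemma or planar topology is used. The same count proves the Szemer\'edi--Trotter theorem.
\end{abstract}

\section{Introduction}
A real matrix is \emph{totally positive}, $TP$, when all of its minors are positive, and \emph{totally nonsingular}, $TNS$, when none of them vanishes. It is $TP_2$ when its entries and its $2$-by-$2$ minors are positive. Farber, Faulk, Johnson and Marzion \cite{FFJM} determined how often a single value can occur in such matrices. Their main theorem gives the answer $\Theta(n^{4/3})$ for $n$-by-$n$ $TP$ matrices, as against $\Theta(n^{3/2})$ for $TNS$ matrices. Repeated minors of higher order were then studied in \cite{FRS}.

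The proof in \cite{FFJM} is a reduction to other theorems. Its upper bound is taken from the work of Pach and Tardos \cite{PT} on zero-one matrices with no positive orthogonal cycle. Its lower bound starts from an extremal configuration of points and lines, moves it into a suitable position, exponentiates vertical distances to get a $TP_2$ matrix, and then applies the theorem that large Hadamard powers of a $TP_2$ matrix are $TP$ \cite{FJ}.

The simplest complete route to the upper bound that we know from earlier work is to draw the logarithms of the rows as pseudolines and apply Sz\'ekely's argument \cite{Sz} for the Szemer\'edi--Trotter theorem \cite{ST}. This requires the crossing lemma, whose standard proof combines Euler's formula with random sampling. Cell decompositions \cite{CEGSW} can be used instead. There are also short algebraic proofs of the Szemer\'edi--Trotter theorem: see \cite{KMS}, the recent papers \cite{Le,MX}, and the two-page proof \cite{Two}. These concern straight lines, so they do not apply directly to the rows of a $TP$ matrix.

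Here both bounds are proved from the definitions. For the upper bound we replace each entry by its rank within its column. Two rows of a $TP_2$ matrix change order at most once, so the rank varies slowly along a row. Pairs of consecutive occurrences of a value in a row then fall into three classes, each of which is counted in a few lines. For the lower bound we write down one rational matrix for each $n$. The gain is in the simplicity of the proof; the crossing lemma gives a better constant.

Several ingredients are borrowed. The pairs of consecutive occurrences are the edges of Sz\'ekely's graph \cite{Sz}. Ranks are the matrix form of levels in an arrangement, which are familiar from allowable sequences \cite{GP} and from Matou\v{s}ek's construction of cuttings \cite[Chapter 4]{Ma}. The equation $uv=x+y$ behind the lower bound is that of Elekes's grid of points and lines (see \cite[Chapter 4]{Ma}). The closest earlier work is \cite{PT}, which already treats the $n^{4/3}$ bound as a combinatorial fact about matrices, under a weaker hypothesis than ours. We rely on \cite{FFJM} for its statements and have not compared our count with the text of its proof, so we claim no priority for any step that the two may share.

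Section 2 fixes the terminology and recalls Cauchy's determinant.

Section 3 covers the $TNS$ case. It is independent of the main theorem and is included for completeness.

Section 4 proves the main theorem.

Finally, section 5 applies the same count to points and lines in the plane.

\section{Definitions and known results}
Fix a real $m$-by-$n$ matrix $A=[a_{ij}]$ and a number $b$. The entries equal to $b$ are called \emph{marked}. A \emph{link} is a triple $(i,j,j')$ with $j<j'$ such that $a_{ij}$ and $a_{ij'}$ are consecutive marked entries of row $i$. It \emph{joins} columns $j$ and $j'$, and it \emph{passes over} the unmarked entries $a_{ic}$ with $j<c<j'$. Every marked entry other than the last in its row starts one link, so
\begin{equation}\label{links}
\#\{\text{marked entries}\}\le m+\#\{\text{links}\}.
\end{equation}

The \emph{rank} $r_{ij}$ of the entry $a_{ij}$ and the \emph{height} $h_j$ of column $j$ are
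\[
r_{ij}=\#\{p: a_{pj}<a_{ij}\},\qquad h_j=\#\{p: a_{pj}<b\}.
\]
Thus $r_{ij}=h_j$ whenever $a_{ij}$ is marked. For example, if $b=3$ and
\[
A=\begin{pmatrix}4&3&1\\3&4&3\\1&3&4\end{pmatrix},
\qquad\text{then}\qquad
[r_{ij}]=\begin{pmatrix}2&0&0\\1&2&1\\0&0&2\end{pmatrix},
\]
the heights are $1,0,1$, and the only link is $(2,1,3)$.

The one known result needed for the main theorem is Cauchy's determinant formula. If all the sums $s_i+t_j$ are nonzero, then
\begin{equation}\label{cauchy}
\det\left[\frac{1}{s_i+t_j}\right]_{i,j=1}^{d}
=\frac{\prod_{i<j}(s_j-s_i)(t_j-t_i)}{\prod_{i,j}(s_i+t_j)}.
\end{equation}
It follows by induction on $d$: clearing the first column by means of the first row multiplies the $(i,j)$ entry, for $i,j\ge2$, by $\frac{s_i-s_1}{s_i+t_1}\cdot\frac{t_j-t_1}{s_1+t_j}$.

\section{The totally nonsingular case}
This section proves \cite[Corollary 3.5]{FFJM}. Nothing in it is new: the estimates are those of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}, and the use of generic entries follows \cite{FFJM}.

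\begin{theorem}
The largest number of equal entries in an $n$-by-$n$ $TNS$ matrix is $\Theta(n^{3/2})$.
\end{theorem}

\begin{proof}
Two links joining the same columns would give a zero minor. Hence at most $kn$ links have $j'-j\le k$, while each row has at most $n/k$ links with $j'-j>k$. Taking $k=\lceil\sqrt n\,\rceil$ and using \eqref{links}, we find at most $2n^{3/2}+2n$ marked entries.

For the lower bound, let $n\ge4$ and let $q$ be the power of $2$ with $q^2\le n<4q^2$. Label $q^2$ of the rows by the pairs $(u,x)\in\mathbb{F}_q^2$, and $q^2$ of the columns by the pairs $(v,y)\in\mathbb{F}_q^2$. Put $1$ in the $q^3>n^{3/2}/8$ positions where $uv=x+y$, and distinct variables in all other positions. Two distinct lines $y=uv-x$ in the $(v,y)$-plane share at most one point, so every square submatrix of order at least $2$ contains a variable. The coefficient of that variable in the determinant is, up to sign, a smaller minor. By induction every minor is a nonzero polynomial. Any real point at which their product is nonzero gives a $TNS$ matrix.
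\end{proof}

\section{The totally positive case}
We now prove the main theorem \cite[Theorem 4.2]{FFJM}, with explicit constants and for every $n$.

\begin{theorem}\label{main}
Let $f(n)$ be the largest number of equal entries in an $n$-by-$n$ $TP$ matrix. For all $n\ge1$,
\[
\tfrac1{32}\,n^{4/3}\le f(n)\le 6n^{4/3}+6n .
\]
In particular, $f(n)=\Theta(n^{4/3})$.
\end{theorem}

We begin with the construction.

\begin{lemma}\label{lower}
Let $k=\lfloor n^{1/3}\rfloor$ and $q=k^2$. The matrix with entries
\[
a_{ij}=\frac{(q+\lfloor i/q\rfloor)\,(q+\lfloor j/q\rfloor)}{q^2+i+j},\qquad 0\le i,j<n,
\]
is $TP$, and at least $\binom k2^2+k^2$ of its entries equal $1$.
\end{lemma}

\begin{proof}
By \eqref{cauchy}, every minor of $[1/(q^2+i+j)]$ is positive. Multiplying rows and columns by positive numbers preserves this.

Let $i=qu+x$ and $j=qv+y$, where $0\le u,v<k$ and $0\le x,y<q$; then $i,j<k^3\le n$. The numerator of $a_{ij}$ minus its denominator is $uv-x-y$. Since $uv<q$, this vanishes for exactly $uv+1$ pairs $(x,y)$. Summing $uv+1$ over $u$ and $v$ gives $\binom k2^2+k^2$.
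\end{proof}

The next lemma contains the whole of the upper bound.

\begin{lemma}\label{upper}
For every positive integer $k$, a number $b$ occurs at most $m+m^2/k^2+5kn$ times in an $m$-by-$n$ $TP_2$ matrix.
\end{lemma}

\begin{proof}
The $TP_2$ inequalities are strict, so after a small perturbation of the unmarked entries we may assume that they are distinct (and still unmarked). Then the following hold.
\begin{enumerate}[(a)]
\item The unmarked entries of a column have distinct ranks.
\item Two columns are joined by at most one link.
\item In each row $i$ we have $\sum_{j=1}^{n-1}|r_{i,j+1}-r_{ij}|\le m-1$.
\end{enumerate}
Here (a) is immediate, and (b) holds because no $2$-by-$2$ minor is zero. For (c), let $p\ne i$. Positivity of the $2$-by-$2$ minors makes $a_{pj}/a_{ij}$ monotone in $j$. So the contribution of row $p$ to $r_{ij}$, which is $0$ or $1$, changes at most once as $j$ increases.

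Call column $c$ a \emph{successor} of column $j$ if $c>j$ and $|h_c-h_j|<k^2$. Call a link $(i,j,j')$ \emph{flat} if $|r_{ic}-h_j|<k^2$ for all $c$ with $j\le c\le j'$. For a flat link, $j'$ is a successor of $j$, because $r_{ij'}=h_{j'}$. Each link therefore belongs to one of three cases.

\smallskip
\emph{Case 1. The link is not flat.} Since $r_{ij}=h_j$, the steps from column $j$ to column $j'$ contribute at least $k^2$ to the sum in (c). Different links in a row use different steps. So there are at most $m/k^2$ such links in each row, and at most $m^2/k^2$ in all.

\smallskip
\emph{Case 2. The link is flat, and fewer than $k$ successors of $j$ precede $j'$.} There are at most $n$ choices of $j$ and then at most $k$ choices of $j'$. By (b), there are at most $kn$ such links.

\smallskip
\emph{Case 3. The link is flat, and at least $k$ successors of $j$ precede $j'$.} In each of these columns $c$, the link passes over an unmarked entry $a_{ic}$ with
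\[
|r_{ic}-h_c|\le|r_{ic}-h_j|+|h_j-h_c|<2k^2 .
\]
By (a), the whole matrix has at most $4k^2n$ unmarked entries with $|r_{ic}-h_c|<2k^2$. No two links pass over the same entry, so there are at most $4k^2n/k=4kn$ such links.

\smallskip
The lemma follows by adding the three counts and applying \eqref{links}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{upper} with $m=n$ and $k=\lceil n^{1/3}\rceil$ gives
\[
f(n)\le n+n^{4/3}+5(n^{1/3}+1)n=6n^{4/3}+6n.
\]
Now let $k=\lfloor n^{1/3}\rfloor$. Since $k\ge(k+1)/2$ and $(k-1)^2+4\ge(k+1)^2/2$, Lemma~\ref{lower} gives
\[
f(n)\ge\frac{k^2\big((k-1)^2+4\big)}{4}\ge\frac{(k+1)^4}{32}\ge\frac{n^{4/3}}{32}.\qedhere
\]
\end{proof}

\section{Relation to point-line incidences}
The count in Lemma~\ref{upper} uses only properties (a), (b) and (c). It therefore also yields the theorem of Szemer\'edi and Trotter \cite{ST}.

\begin{corollary}
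Between $m\ge1$ distinct lines and $n\ge1$ distinct points of the real plane there are at most $6(mn)^{2/3}+m+5n$ incidences.
\end{corollary}

\begin{proof}
Let $S$ consist of the given points and all intersection points of the given lines. Choose coordinates in which no given line is vertical and no two points of $S$ have the same $x$-coordinate. Write the lines as $y=\ell_i(x)$ and the given points as $(x_j,y_j)$, with $x_1<\dots<x_n$. Put $a_{ij}=\ell_i(x_j)-y_j$ and $b=0$, so that the marked entries are the incidences.

If two entries of column $j$ are equal, then the corresponding lines meet at a point of $S$ with $x$-coordinate $x_j$. This point must be $(x_j,y_j)$, so both entries are marked. This proves (a). Property (b) holds because two points lie on only one line. Property (c) holds because $a_{pj}-a_{ij}=(\ell_p-\ell_i)(x_j)$ is monotone in $j$. Hence there are at most $m+m^2/k^2+5kn$ incidences for every positive integer $k$, and we take $k=\lceil(m^2/n)^{1/3}\rceil$.
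\end{proof}

\end{document}
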